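# Flexible ultrafilters that are not good, in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that every regular uncountable cardinal carries a regular ultrafilter that is flexible (equivalently, OK) but not good. The previously known examples, due to Malliaris and Shelah, require a measurable cardinal. Our ultrafilter saturates exactly the stable theories. The construction works on every complete Boolean algebra with a large enough antichain.

## 1. Introduction

Let $U$ be an ultrafilter on a complete Boolean algebra $\mathbb B$. An ultrafilter on a set $I$ is the case $\mathbb B=\mathcal P(I)$.

A function $f:[\kappa]^{<\omega}\to U$ is *monotone* if $t\subseteq t'$ implies $f(t')\le f(t)$. A *multiplicative refinement* of $f$ is a function $g:[\kappa]^{<\omega}\to U$ such that $g(t)\le f(t)$ and $g(t\cup t')=g(t)\wedge g(t')$ for all $t,t'$. The ultrafilter $U$ is:

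- *$\lambda$-good* if, for every $\mu<\lambda$, every monotone $f:[\mu]^{<\omega}\to U$ has a multiplicative refinement;
- *$\kappa$-OK* if every monotone $f:[\kappa]^{<\omega}\to U$ for which $f(t)$ depends only on $|t|$ has a multiplicative refinement;
- *$\kappa$-regular* if there are $x_\xi\in U$ ($\xi<\kappa$) and a maximal antichain such that each $x_\xi$ is a join of members of the antichain, and each member lies below $x_\xi$ for only finitely many $\xi$.

An ultrafilter on the set $\kappa$ is *regular* if it is $\kappa$-regular, and *good* if it is $\kappa^+$-good. It is *flexible* if, for every $n:\kappa\to\omega$ that is nonstandard modulo $U$, there are $X_\xi\in U$ ($\xi<\kappa$) such that each $i<\kappa$ belongs to $X_\xi$ for at most $n(i)$ values of $\xi$. For regular ultrafilters on $\kappa$, flexibility is equivalent to being $\kappa$-OK [8].

We write $\operatorname{lcf}(\omega,U)$ for the coinitiality of the nonstandard part of the (Boolean) ultrapower of $(\omega,<)$. A regular ultrafilter on $\kappa$ *saturates* a complete countable theory if the ultrapowers of its models are $\kappa^+$-saturated.

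Goodness and flexibility are both central to Keisler's order. Good regular ultrafilters are those that saturate every theory. Malliaris showed that flexibility is necessary for saturating any theory that is not simple or not low (see [7]). So one cannot prove any such theory non-maximal without producing a flexible regular ultrafilter that is not good.

### Previous results

The problem of separating OK from good goes back to Dow [1, 3.10 and 4.7]. Malliaris and Shelah [8, §1.2] noted that even the existence of a $\kappa$-OK, non-$\kappa^+$-good ultrafilter on $\kappa$ was open. Assuming that $\sigma$ is a **measurable cardinal**, they constructed regular flexible ultrafilters:

- on every $\kappa=\kappa^\sigma\ge 2^\sigma$, failing to be $(2^\sigma)^+$-good [8];
- on every $\kappa\ge\sigma^+$, failing to be $\sigma^{++}$-good [9, §7].

Malliaris's 2025 survey [7] reports a further strengthening, again from a measurable cardinal, and records the ZFC problem as open. I know of no earlier ZFC example of a flexible, non-good regular ultrafilter on any cardinal.

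### The new result

**Theorem 1 (ZFC).** *Let $\kappa$ be a regular uncountable cardinal, and let $\mathbb B$ be a complete Boolean algebra with an antichain of size $\kappa$. There is a $\kappa$-regular ultrafilter $U$ on $\mathbb B$ such that:*

1. *Every monotone $f:[\kappa]^{<\omega}\to U$ taking fewer than $\kappa$ values has a multiplicative refinement. In particular, $U$ is $\kappa$-OK and $\kappa$-good.*
2. *$\operatorname{lcf}(\omega,U)=\kappa$.*
3. *$U$ is not $\kappa^+$-good.*

**Corollary 2 (ZFC).** *Every regular uncountable cardinal carries a regular ultrafilter that is flexible but not good. This ultrafilter saturates a complete countable theory if and only if the theory is stable.*

Thus flexibility does not imply goodness, and no large cardinal is needed. The separation already occurs at $\aleph_1$. This is the least possible cardinal, since every nonprincipal ultrafilter on $\omega$ is good. The earlier examples all live above a measurable cardinal.

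Two stronger statements are not proved here. I do not treat singular $\kappa$. Also, Dow's question as quoted in [8] asks for an ultrafilter that is $\kappa^+$-OK and not $\kappa^+$-good. Theorem 1 settles the problem of flexible versus good, that is, $\kappa$-OK versus $\kappa^+$-good. It does not give that additional gap of one cardinal.

### The method

We follow the approach of Parente [12], which builds on Malliaris and Shelah's separation of variables [10]. We work with regular ultrafilters on complete Boolean algebras. We meet $\kappa$ requirements at once by passing to a maximal antichain, each member of which sees only finitely many of them.

Our ultrafilter is the union of a chain of filters of length $\kappa$. Each successor step uses up one antichain of size $\kappa$, as in Kunen's construction of good ultrafilters [6]. Shelah [13, VI.3] used chains of filters to control $\operatorname{lcf}$. His construction uses countable antichains, and the resulting chain condition makes the union an ultrafilter. But such a chain condition also obstructs flexibility [9].

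The new ingredient is a limit step that makes the union an ultrafilter even though antichains of size $\kappa$ survive at every stage. Its use of closure points is in the spirit of Huberich's construction of filters with few partitions [2].

## 2. Preliminaries

Homomorphisms of Boolean algebras are required to preserve only the finite operations. We use two theorems of Sikorski [5, §5].

- **Extension criterion.** A map from a subset $X$ of a Boolean algebra into another Boolean algebra extends to a homomorphism on the subalgebra generated by $X$, provided the following holds: whenever a finite meet of members of $X$ and their complements is $0$, so is the corresponding meet of images and their complements.
- **Extension theorem.** A homomorphism from a subalgebra into a complete Boolean algebra extends to the whole algebra.

Fix a regular uncountable $\kappa$ and put $A=[\kappa]^{<\omega}$. For $\alpha<\kappa$, let $P_\alpha$ be the set of finite partial functions from $[\alpha,\kappa)$ to $A$, ordered by reverse inclusion. Let $C$ be the Boolean completion of the separative order $P_0$. We regard $P_0$ as a dense subset of $C\setminus\{0\}$.

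Let $C_\alpha$ be the set of joins in $C$ of subsets of $P_\alpha$. This is a complete subalgebra of $C$. To see that it is closed under complements, note that if $p\in P_0$ is incompatible with every member of a set $X\subseteq P_\alpha$, then so is $p\restriction[\alpha,\kappa)$.

The set $P_\alpha$ is dense in $C_\alpha$. We have $C_0=C$, and $C_\beta\subseteq C_\alpha$ for $\alpha\le\beta$. Conditions with disjoint domains are compatible, so

$$
p\in P_0,\quad \operatorname{dom}p\subseteq\beta,\quad 0\ne c\in C_\beta
\quad\Longrightarrow\quad p\wedge c\ne0. \tag{1}
$$

Write $[\alpha,s]$ for the condition $\{(\alpha,s)\}$. For each $\alpha$, the set $\{[\alpha,s]:s\in A\}$ is a maximal antichain of $C$. For $\xi<\kappa$, put

$$
u_{\alpha,\xi}=\bigvee\{[\alpha,s]:s\in A,\ \xi\in s\}\in C_\alpha .
$$

**Lemma 3.** *Let $H$ be a filter on $C$ such that $b\wedge c\neq0$ for all $b\in H$ and all nonzero $c\in C_\beta$. Then there is a homomorphism $r:C\to C_\beta$ that is the identity on $C_\beta$ and sends every member of $H$ to $1$.*

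*Proof.* By hypothesis, the quotient map $\pi:C\to C/H$ is injective on $C_\beta$. Since $C_\beta$ is complete, the inverse map $\pi[C_\beta]\to C_\beta$ extends to a homomorphism $\rho:C/H\to C_\beta$. Take $r=\rho\circ\pi$. ∎

## 3. A chain of filters that decides everything

**Proposition 4.** *There are homomorphisms $r_\alpha:C\to C_\alpha$ for $\alpha<\kappa$ such that, with $G_\alpha=r_\alpha^{-1}(1)$:*

- *(a) $r_\alpha$ is the identity on $C_\alpha$;*
- *(b) $G_\alpha\subseteq G_\beta$ whenever $\alpha\le\beta$;*
- *(c) $u_{\alpha,\xi}\in G_{\alpha+1}$ for all $\alpha,\xi<\kappa$;*
- *(d) $G=\bigcup_{\alpha<\kappa}G_\alpha$ is an ultrafilter on $C$.*

*Proof.* We construct the $r_\alpha$ by recursion, maintaining (a)–(c), and then verify (d). Let $r_0$ be the identity.

**Successor step.** Let $H$ be the filter generated by $G_\alpha\cup\{u_{\alpha,\xi}:\xi<\kappa\}$. Suppose $b\in G_\alpha$, $s\in A$ and $0\ne c\in C_{\alpha+1}$. By (a) and (1),

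$$
r_\alpha\Big(b\wedge\bigwedge_{\xi\in s}u_{\alpha,\xi}\wedge c\Big)
=\bigwedge_{\xi\in s}u_{\alpha,\xi}\wedge c
\ \ge\ [\alpha,s]\wedge c\ \ne\ 0 .
$$

So every member of $H$ meets every nonzero member of $C_{\alpha+1}$. Lemma 3 gives $r_{\alpha+1}$ with $H\subseteq G_{\alpha+1}$.

**Limit step.** For $\alpha<\gamma<\kappa$, define

$$
P_\alpha^\gamma=\{p\in P_\alpha:\ \operatorname{dom}p\subseteq\gamma,\text{ and }p(i)\subseteq\gamma\text{ for all }i\in\operatorname{dom}p\}.
$$

Both the domains and the values are bounded, so $|P_\alpha^\gamma|<\kappa$.

Let $\delta<\kappa$ be a limit ordinal, and suppose $r_\alpha$ has been defined for all $\alpha<\delta$. Put

$$
X_\delta=\{(\alpha,p):\alpha<\delta,\ p\in P_\alpha^\delta\}.
$$

Call $Y\subseteq X_\delta$ *thick* if, for all sufficiently large $\alpha<\delta$, the section $\{p:(\alpha,p)\in Y\}$ contains a dense open subset of $P_\alpha^\delta$. Here "open" means closed under extension within $P_\alpha^\delta$. A finite intersection of dense open sets is dense open, so the thick sets form a proper filter on $X_\delta$. Extend it to an ultrafilter $W_\delta$.

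For $b\in C$, set

$$
Y^\delta_b=\{(\alpha,p)\in X_\delta:p\le r_\alpha(b)\},
$$

and let

$$
H_\delta=\{b\in C:Y_b^\delta\in W_\delta\}.
$$

We have $Y^\delta_1=X_\delta$, $Y_0^\delta=\emptyset$ and $Y^\delta_{b\wedge b'}=Y^\delta_b\cap Y^\delta_{b'}$. Hence $H_\delta$ is a proper filter.

If $b\in G_\beta$ for some $\beta<\delta$, then $r_\alpha(b)=1$ for all $\alpha\in[\beta,\delta)$, so $Y_b^\delta$ is thick. Therefore $H_\delta\supseteq\bigcup_{\beta<\delta}G_\beta$.

Now let $b\in H_\delta$ and $0\ne c\in C_\delta$. Choose $(\alpha,p)\in Y^\delta_b$. Since $c\in C_\alpha$, (a) and (1) give

$$
r_\alpha(b\wedge c)=r_\alpha(b)\wedge c\ \ge\ p\wedge c\ \neq\ 0 .
$$

Thus $b\wedge c\ne0$. Lemma 3 gives $r_\delta$ with $H_\delta\subseteq G_\delta$. This completes the recursion.

**Verification of (d).** As the union of a chain of proper filters, $G$ is a proper filter. Fix $b\in C$. For each $\alpha<\kappa$ and $p\in P_\alpha$, use the density of $P_\alpha$ in $C_\alpha$ to choose an extension $q(\alpha,p)\in P_\alpha$ of $p$ such that

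$$
q(\alpha,p)\le r_\alpha(b)\qquad\text{or}\qquad q(\alpha,p)\le r_\alpha(\neg b).
$$

For each $\gamma<\kappa$, there are fewer than $\kappa$ pairs $(\alpha,p)$ with $\alpha<\gamma$ and $p\in P_\alpha^\gamma$. By regularity, we can choose $\gamma_0<\gamma_1<\cdots<\kappa$ such that

$$
\alpha<\gamma_k,\quad p\in P_\alpha^{\gamma_k}
\quad\Longrightarrow\quad q(\alpha,p)\in P_\alpha^{\gamma_{k+1}}.
$$

Let $\delta=\sup_{k<\omega}\gamma_k$. Then $\delta<\kappa$, because $\kappa$ is regular and uncountable.

Every condition mentions only finitely many ordinals. Hence $q(\alpha,p)\in P_\alpha^\delta$ whenever $\alpha<\delta$ and $p\in P_\alpha^\delta$. It follows that, for every $\alpha<\delta$, the $\alpha$-th section of $Y_b^\delta\cup Y_{\neg b}^\delta$ is dense and open in $P_\alpha^\delta$.

This union is therefore thick, so $Y_b^\delta$ or $Y_{\neg b}^\delta$ belongs to $W_\delta$. Thus $b$ or $\neg b$ belongs to $H_\delta\subseteq G$. ∎

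## 4. Proof of Theorem 1

### Transfer to $\mathbb B$

Take an antichain of size $\kappa$ in $\mathbb B$. Make it maximal by adding the complement of its join, if that complement is nonzero. Since $|P_0|=\kappa$, we may index the result bijectively as $\{e_p:p\in P_0\}$.

Extend each $p\in P_0$ to $\bar p:\kappa\to A$ by giving it the value $\emptyset$ outside its domain. Define

$$
a_{\alpha,s}=\bigvee\{e_p:\bar p(\alpha)=s\}.
$$

For each $\alpha$, the set $\{a_{\alpha,s}:s\in A\}$ is a maximal antichain of $\mathbb B$.

There is a homomorphism $j:\mathbb B\to C$ with $j(a_{\alpha,s})=[\alpha,s]$ for all $\alpha,s$. To see this, suppose a finite meet of elements $[\alpha,s]$ and their complements is nonzero. Choose $p\in P_0$ below it whose domain contains every $\alpha$ mentioned. Then $e_p$ lies below the corresponding meet in $\mathbb B$, so that meet is nonzero too. Sikorski's criterion and extension theorem now give $j$.

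Using Proposition 4, set

$$
h_\alpha=r_\alpha\circ j,\qquad
F_\alpha=h_\alpha^{-1}(1),\qquad
U=j^{-1}[G]=\bigcup_{\alpha<\kappa}F_\alpha .
$$

Then $U$ is an ultrafilter on $\mathbb B$, the filters $F_\alpha$ increase with $\alpha$, and

$$
h_\alpha(a_{\alpha,s})=[\alpha,s]. \tag{2}
$$

Since $\kappa$ is regular,

$$
\text{every subset of }U\text{ of size less than }\kappa\text{ is contained in some }F_\alpha. \tag{3}
$$

The maps $h_\alpha$ need not preserve infinite joins. The following lemma is all we need in that direction.

**Lemma 5.** *Let $\alpha<\kappa$, let $b\in\mathbb B$, and let $b_s\in F_\alpha$ for $s\in A$.*

- *(i) If $a_{\alpha,s}\wedge b_s\le b$ for all $s\in A$, then $b\in F_\alpha$.*
- *(ii) If $\xi<\kappa$ and $a_{\alpha,s}\wedge b_s\le b$ for all $s\ni\xi$, then $b\in F_{\alpha+1}$.*

*Proof.* By (2), the inequality $a_{\alpha,s}\wedge b_s\le b$ implies $[\alpha,s]\le h_\alpha(b)$.

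In case (i), $h_\alpha(b)$ lies above every member of a maximal antichain, so it equals $1$.

In case (ii), we get $u_{\alpha,\xi}\le h_\alpha(b)$. Since $r_\alpha$ fixes $u_{\alpha,\xi}$, it follows that

$$
\neg u_{\alpha,\xi}\vee j(b)\in G_\alpha\subseteq G_{\alpha+1}.
$$

Also $u_{\alpha,\xi}\in G_{\alpha+1}$ by Proposition 4(c). Hence $j(b)\in G_{\alpha+1}$. ∎

### Regularity and clause (1)

Let $f:[\kappa]^{<\omega}\to U$ be monotone with fewer than $\kappa$ values. By (3), its range lies in some $F_\alpha$. Define

$$
x_\xi=\bigvee_{s\ni\xi}\big(a_{\alpha,s}\wedge f(s)\big),
\qquad
g(t)=f(\emptyset)\wedge\bigwedge_{\xi\in t}x_\xi .
$$

By Lemma 5(ii), each $x_\xi$ belongs to $F_{\alpha+1}$. So $g$ takes values in $U$, and it is clearly multiplicative.

We have $g(\emptyset)=f(\emptyset)$. For $t\ne\emptyset$, disjointness of the $a_{\alpha,s}$ and monotonicity of $f$ give

$$
g(t)\le\bigwedge_{\xi\in t}x_\xi
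=\bigvee_{s\supseteq t}\big(a_{\alpha,s}\wedge f(s)\big)\le f(t).
$$

Thus $g$ is a multiplicative refinement of $f$.

A function depending only on $|t|$ has countable range, so $U$ is $\kappa$-OK. Given $\mu<\kappa$ and a monotone $f:[\mu]^{<\omega}\to U$, apply the argument to $t\mapsto f(t\cap\mu)$ and restrict the resulting refinement. This shows that $U$ is $\kappa$-good.

Taking $f$ to be constantly $1$, we obtain

$$
\bigvee_{s\ni\xi}a_{\alpha,s}\in F_{\alpha+1}
\qquad\text{for all }\alpha,\xi<\kappa. \tag{4}
$$

For a fixed $\alpha$, these elements and the antichain $\{a_{\alpha,s}:s\in A\}$ witness that $U$ is $\kappa$-regular.

### Clause (2)

As in [11, 12], elements of the Boolean ultrapower of $(\omega,<)$ are represented by functions from maximal antichains of $\mathbb B$ to $\omega$. For two such functions, put

$$
\|n>m\|=\bigvee\{a\wedge a':a\in\operatorname{dom}n,\ a'\in\operatorname{dom}m,\ n(a)>m(a')\}.
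$$

Then $n>m$ holds in the ultrapower exactly when $\|n>m\|\in U$. For $\mathbb B=\mathcal P(\kappa)$ this is the ordinary ultrapower.

Define $n_\alpha$ by $n_\alpha(a_{\alpha,s})=|s|$. Intersecting $k+1$ of the elements in (4) gives

$$
\|n_\alpha>k\|\in F_{\alpha+1}\qquad\text{for all }k<\omega. \tag{5}
$$

In particular, $n_\alpha$ is nonstandard.

For every $n$ and $s$, we have $a_{\alpha,s}\wedge\|n>|s|\|\le\|n>n_\alpha\|$. Lemma 5(i) therefore yields

$$
\|n>k\|\in F_\alpha\text{ for all }k<\omega
\quad\Longrightarrow\quad
\|n>n_\alpha\|\in F_\alpha. \tag{6}
$$

By (5) and (6), $n_\alpha>n_\beta$ in the ultrapower whenever $\alpha<\beta$. By (3) and (6), every nonstandard element lies above some $n_\alpha$. Thus $(n_\alpha)_{\alpha<\kappa}$ is strictly decreasing and coinitial in the nonstandard part. Since $\kappa$ is regular, $\operatorname{lcf}(\omega,U)=\kappa$.

### Clause (3)

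Suppose $U$ is $\kappa^+$-good. On the finite subsets of the disjoint union $\omega\sqcup\kappa$, consider the monotone function

$$
f(v\sqcup w)=\bigwedge_{k\in v,\ \alpha\in w}\|n_\alpha>k\|.
$$

It takes values in $U$ by (5). The values of a multiplicative refinement at singletons give $y_k,z_\alpha\in U$ such that

$$
y_k\wedge z_\alpha\le\|n_\alpha>k\|
\qquad(k<\omega,\ \alpha<\kappa).
$$

By (3), choose $\alpha$ with $y_k\in F_\alpha$ for all $k$. For every $s\in A$,

$$
y_{|s|}\wedge z_\alpha\wedge a_{\alpha,s}=0 .
$$

Applying $h_\alpha$ and using (2), we get $h_\alpha(z_\alpha)\wedge[\alpha,s]=0$ for every $s$. Hence $h_\alpha(z_\alpha)=0$, so $\neg z_\alpha\in F_\alpha\subseteq U$. This contradicts $z_\alpha\in U$ and completes the proof of Theorem 1. ∎

## 5. Consequences

**Proof of Corollary 2.** Apply Theorem 1 to $\mathcal P(\kappa)$. The resulting ultrafilter $U$ is regular and not good.

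Let $n:\kappa\to\omega$ be nonstandard modulo $U$. The function $f(t)=\{i:n(i)\ge|t|\}$ has a multiplicative refinement $g$. If $i\in g(\{\xi\})$ for all $\xi$ in a finite set $t$, then $|t|\le n(i)$. So $U$ is flexible.

For the statement about theories, we use two published results on regular ultrafilters on $\kappa$:

- A flexible one saturates every countable stable theory (Malliaris and Shelah [9]).
- One with $\operatorname{lcf}(\omega,U)\le\kappa$ saturates no unstable theory (Shelah [13, Chapter VI]; see also [7]).

Both apply to $U$. ∎

In particular, for regular uncountable $\kappa$, ZFC proves that flexibility of a regular ultrafilter on $\kappa$ guarantees saturation of a complete countable theory $T$ if and only if $T$ is stable.

The hypothesis on $\mathbb B$ in Theorem 1 is also optimal. Recall that $U$ is *countably incomplete* if some countable subset of $U$ has meet $0$.

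**Corollary 6.** *Let $\kappa$ be regular and uncountable. A complete Boolean algebra carries a countably incomplete ultrafilter that is $\kappa$-OK but not $\kappa^+$-good if and only if it has an antichain of size $\kappa$.*

*Proof.* The ultrafilter of Theorem 1 is countably incomplete, since $\bigwedge_k\|n_0>k\|=0$.

Conversely, let $U$ be countably incomplete and $\kappa$-OK. Choose a decreasing sequence $b_k\in U$ with meet $0$, and let $g$ be a multiplicative refinement of $t\mapsto b_{|t|}$. Then

$$
\bigwedge_{k<\omega}\ \bigvee_{|t|=k}g(t)=0 .
$$

Parente [12, Lemma 2.5] shows that, for a multiplicative $g$ with this property, there is a maximal antichain such that each $g(\{\xi\})$ is a join of its members and each member lies below $g(\{\xi\})$ for only finitely many $\xi$. Since $g(\{\xi\})\ne0$ for all $\xi<\kappa$, this antichain has at least $\kappa$ members. ∎

Finally, clause (1) of Theorem 1 is sharp: by clause (3), "fewer than $\kappa$ values" cannot be replaced by "at most $\kappa$ values". Thus Keisler's goodness [3], which characterizes the regular ultrafilters that saturate all theories [4], does not follow from any nontrivial bound on the number of values of the functions to be refined.

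## References

1. A. Dow, *Good and OK ultrafilters*, Trans. Amer. Math. Soc. 290 (1985), 145–160.
2. M. Huberich, *A note on Boolean algebras with few partitions modulo some filter*, Math. Logic Quart. 42 (1996).
3. H. J. Keisler, *Good ideals in fields of sets*, Ann. of Math. 79 (1964), 338–359.
4. H. J. Keisler, *Ultraproducts which are not saturated*, J. Symbolic Logic 32 (1967), 23–46.
5. S. Koppelberg, *Handbook of Boolean Algebras*, Vol. 1, North-Holland, 1989.
6. K. Kunen, *Ultrafilters and independent sets*, Trans. Amer. Math. Soc. 172 (1972), 299–306.
7. M. Malliaris, *On ultrafilter construction*, arXiv:2509.14068 (2025).
8. M. Malliaris and S. Shelah, *Constructing regular ultrafilters from a model-theoretic point of view*, Trans. Amer. Math. Soc. 367 (2015), 8139–8173; arXiv:1204.1481.
9. M. Malliaris and S. Shelah, *Model-theoretic properties of ultrafilters built by independent families of functions*, J. Symbolic Logic 79 (2014); arXiv:1208.2579.
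10. M. Malliaris and S. Shelah, *A dividing line within simple unstable theories*, Adv. Math. 249 (2013), 250–288.
11. R. Mansfield, *The theory of Boolean ultrapowers*, Ann. Math. Logic 2 (1971), 297–323.
12. F. Parente, *Keisler's order via Boolean ultrapowers*, arXiv preprint, October 2018.
13. S. Shelah, *Classification Theory and the Number of Non-Isomorphic Models*, 2nd ed., North-Holland, 1990.
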